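# Finite generation over the Steenrod algebra for connected covers and Postnikov pieces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellana, Crespo and Scherer asked whether connected covers of finite complexes, and finite Postnikov pieces, have mod $p$ cohomology that is finitely generated as an algebra over the Steenrod algebra. We answer both questions. The answer is yes for every connected cover of every simply connected space with Noetherian cohomology, and we determine the cohomology ring up to a Noetherian tensor factor. The answer is no for Postnikov pieces, even highly connected ones with finite homotopy groups. Their cohomology is, however, finitely generated up to $F$-isomorphism.

## 1. Introduction

Fix a prime $p$. Write $k=\mathbb F_p$, $H^*X=H^*(X;k)$, and $\mathcal A$ for the Steenrod algebra. An unstable algebra is *$\mathcal A$-finitely generated* if finitely many classes generate it under products and Steenrod operations. For a connected algebra $M$, this means that $QM=M^+/(M^+)^2$ is a finitely generated $\mathcal A$-module. A *Postnikov piece* is a connected space with finitely many nonzero homotopy groups. We write $X\langle n\rangle$ for the $n$-connected cover of $X$ and $X[n]$ for its Postnikov section.

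Following McGibbon and Møller [McM], Castellana, Crespo and Scherer looked for an analogue of the Evens–Venkov theorem for these spaces. They posed two questions in the introduction of [CCS2].

1. Is the cohomology of a Postnikov piece of finite type $\mathcal A$-finitely generated?
2. Is $H^*(X\langle n\rangle)$ $\mathcal A$-finitely generated when $X$ is a finite complex?

**Previous results.** They proved that both answers are positive for $H$-spaces [CCS1, CCS2]. In [CCS3] they treated the first nontrivial cover of a simply connected finite complex. They also treated classifying spaces of $p$-Noetherian groups, such as $(BG)\langle4\rangle$ for a simply connected compact Lie group $G$. To my knowledge, both questions have remained open in general. Powell [P] characterized $\mathcal A$-finite generation up to nilpotents in terms of presheaves, and gave a growth criterion for it in the case of Hopf algebras.

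Our main theorem applies to principal fibrations over any base with Noetherian cohomology.

**Theorem A.** *Let $B$ be a connected space with $H^*B$ Noetherian. Let $Y$ be a simply connected space such that $H=H^*(\Omega Y)$ is $\mathcal A$-finitely generated. Let $E$ be the homotopy fibre of any map $B\to Y$, so that there is a fibration $\Omega Y\to E\to B$. Then:*

1. *$H^*E$ is $\mathcal A$-finitely generated, and is finitely presented as an unstable algebra.*
2. *$H$ is a finitely generated $H^*E$-module, and $QH^*E\to QH$ has finite kernel and cokernel.*
3. *For all large $d$ there are a Noetherian algebra $N_d$ and an isomorphism of algebras*
$$H^*E\;\cong\;N_d\otimes H/(H^1,\dots,H^d).$$
4. *The Serre spectral sequence of $E\to B$ degenerates at a finite page.*

**Corollary B.** *Let $X$ be simply connected with Noetherian mod $p$ cohomology. Then $H^*(X\langle n\rangle)$ is $\mathcal A$-finitely generated for every $n$. All conclusions of Theorem A hold for $E=X\langle n\rangle$ and $H=H^*(\Omega (X[n]))$.*

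This covers all simply connected finite complexes, and the classifying spaces of all connected compact Lie groups and connected $p$-compact groups. So Question 2 has a positive answer. Some hypothesis on $\pi_1$ is needed, as $S^1\vee S^2$ shows.

Question 1 has a negative answer.

**Theorem C.** *For every prime $p$, the following Postnikov pieces have cohomology that is not $\mathcal A$-finitely generated:*

1. *the homotopy fibre of the cup product $K(\mathbb Z,2)\times K(\mathbb Z/p,2)\to K(\mathbb Z/p,4)$;*
2. *for each $r$, a certain $r$-connected Postnikov piece whose homotopy groups are finite $p$-groups;*
3. *the Borel construction $K((\mathbb Z/p)^2,2)_{hC_p}$, where $C_p$ acts by a nontrivial unipotent matrix.*

The third space is the classifying space of a disconnected $p$-Noetherian group: it is $p$-complete, and its loop space is equivalent to $C_p\times B(\mathbb Z/p)^2$. Thus [CCS3, Theorem 5.1], as stated in the arXiv version of March 2009, needs an additional hypothesis. The fibration of [CCS3, Theorem 1.9] is taken there to be principal, which can fail for disconnected groups. For connected groups it is principal and its base has Noetherian cohomology [DW], so Theorem A recovers the result.

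The finiteness statement that does hold for Postnikov pieces is the following. Throughout, $V$ denotes an elementary abelian $p$-group.

**Theorem D.** *Let $X$ be a Postnikov piece. Assume either that all its homotopy groups are finite, or that it is nilpotent of finite type with $\pi_1X$ finite. Then $H^*X$ has an $\mathcal A$-finitely generated unstable subalgebra that contains some $p^j$-th power of each element.*

*In the nilpotent case there is also an integer $d$ with the following property. Two maps $BV\to X$ are homotopic whenever their restrictions to all subgroups of $V$ of rank at most $d$ are homotopic.*

The idea behind Theorem A is to use the coaction of $H$ on $H^*E$. Although $H^*E$ is usually not Noetherian, its invariant classes lie in a Noetherian subalgebra (§2). The obstructions to extending classes from the fibre at the next Postnikov stage are invariant, so finitely many of them generate the rest (§3).

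We use freely that submodules of finitely generated unstable modules are finitely generated [Sch, Theorem 1.8.1]. In §§2–5, algebras are connected, graded-commutative and of finite type, and tensor products obey the usual sign rule. "Finite over" means finitely generated as a module.

## 2. A Noetherian algebra of invariants

For a right comodule $(U,\psi)$ over a Hopf algebra $S$, put $U^S=\{u:\psi u=u\otimes1\}$. Let $\Gamma$ be an $S$-comodule algebra. A *Hopf module* over $\Gamma$ is a non-negatively graded $\Gamma$-module with an $S$-coaction for which the action is a map of comodules. The following lemma is standard.

**Lemma 2.1.** *Suppose that $\varpi=(\varepsilon\otimes1)\psi:\Gamma\to S$ is onto. Then there is an isomorphism $U^S\otimes S\cong U$, natural in the Hopf module $U$. In particular, $U\mapsto U^S$ is exact and detects zero objects. The kernel of $\varpi$ is the ideal generated by $(\Gamma^S)^+$.*

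*Proof.* By [MM, Theorem 4.7] there is a comodule map $\gamma:S\to\Gamma$ with $\gamma(1)=1$. Since $S$ is connected, $\gamma$ has a convolution inverse $\bar\gamma$. The map $u\otimes s\mapsto u\gamma(s)$ then has inverse
$$u\longmapsto\sum u_{(0)}\bar\gamma(u_{(1)})\otimes u_{(2)};$$
this is the structure theorem for Hopf modules over a cleft extension [DT]. The last assertion follows from the formula $\varpi(u\gamma(s))=\varepsilon(u)s$ for $u\in\Gamma^S$. ∎

Now let $G\xrightarrow{i}E\to B$ be a principal fibration with $G$ and $B$ connected. Assume that $R=H^*B$ is Noetherian and that $H=H^*G$ is of finite type. The action $E\times G\to E$ makes $M=H^*E$ an $H$-comodule algebra.

Let $H_d\subset H$ be the subalgebra generated by $H^{\le d}$. It is a Hopf subalgebra. Put
$$S_d=H/(H_d^+),\qquad N_d=M^{S_d}.$$
We have $H^{S_d}=H_d$. Indeed, $H_d$ is clearly invariant, and the two Poincaré series agree by Lemma 2.1 and the freeness of $H$ over $H_d$.

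**Proposition 2.2.** *Suppose that $H$ is finite over $M$. Then for all large $d$ the algebra $N_d$ is Noetherian, and $M\to S_d$ is onto with kernel $N_d^+M$. Moreover, the Serre spectral sequence degenerates at a finite page.*

*Proof.* Let $I=i^*M$, a subcomodule algebra of $H$. Take any $d$ such that $H^{\le d}$ generates $H$ over $I$, and write $S=S_d$. Both $I$ and $M$ map onto $S$, so Lemma 2.1 applies to both. This identifies the kernel of $M\to S$.

Multiplication $H^{\le d}\otimes I\to H$ is a surjection of Hopf modules over $I$. Filtering $H^{\le d}$ by degree shows that the source is a finite extension of shifted copies of $I$. By exactness of invariants, $H_d=H^S$ is finite over $I^S$. Since $H_d$ is Noetherian, finitely many elements of $(I^S)^+$ generate the ideal $(I^S)^+H_d$, which has finite codimension. They generate a subalgebra $I_0\subset I^S$ over which $H_d$ is finite.

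The action of $G$ is fibrewise, so the Serre spectral sequence
$$\mathsf E_2=R\otimes H\Longrightarrow M$$
is a spectral sequence of comodule algebras. The coaction on $\mathsf E_2$ is $1\otimes\Delta$. Write $\mathsf E_r=\mathsf Z_r/\mathsf B_r$ with $\mathsf B_r\subset\mathsf Z_r\subset\mathsf E_2$, for $2\le r\le\infty$. These subspaces are subcomodules. They are also $R\otimes I$-submodules, because $R\otimes I$ consists of permanent cycles. Hence $\mathsf Z_r^S$ and $\mathsf B_r^S$ are submodules of the Noetherian $R\otimes I_0$-module $R\otimes H_d$.

Apply exactness of invariants to the Serre filtration of $M$ and to $\mathsf Z_\infty\to\mathsf E_\infty$. This gives
$$\operatorname{gr}N_d=\mathsf E_\infty^S=\mathsf Z_\infty^S/\mathsf B_\infty^S .$$
This algebra is finite over $R\otimes I_0$, so it is finitely generated. Hence so is $N_d$.

Finally, the ascending chain $\mathsf B_r^S$ stabilizes. By Lemma 2.1, so does the chain $\mathsf B_r$. ∎

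## 3. The cohomology of the fibre is a finite module

We show that the hypothesis of Proposition 2.2 survives one Postnikov stage.

Let $Y$ be simply connected with $H^*\Omega Y$ of finite type. Let $\pi$ be a finite direct sum of cyclic groups and copies of $\mathbb Z/p^\infty$. Let $Y'$ be the homotopy fibre of a map $c:Y\to K(\pi,m+1)$, where $m\ge2$. Let $B$ be as in §2. Given a pointed map $B\to Y'$, let $E'$ and $E$ be the homotopy fibres of $B\to Y'$ and $B\to Y$. Put $G'=\Omega Y'$ and $G=\Omega Y$.

**Proposition 3.1.** *If $H^*G$ is finite over $H^*E$, then $H^*G'$ is finite over $H^*E'$.*

We keep the notation $H=H^*G$ and $M=H^*E$. There is a map of fibre sequences
$$\begin{array}{ccccc}
G'&\longrightarrow&G&\xrightarrow{\ \kappa\ }&K(\pi,m)\\
\downarrow&&\downarrow{\scriptstyle i}&&\|\\
E'&\longrightarrow&E&\xrightarrow{\ h\ }&K(\pi,m),
\end{array}$$
where $\kappa=\Omega c$. To describe $h$, note that a point of $E$ is a point of $B$ together with a path in $Y$. The map $h$ concatenates the given null-homotopy of $B\to K(\pi,m+1)$ with the image of that path under $c$. Consequently
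$$h(e\cdot g)\simeq h(e)\cdot\kappa(g)\quad\text{as maps }E\times G\to K(\pi,m).\tag{3.1}$$

Put $U=H^*K(\pi,m)$. By the computations of Serre and Cartan, $U$ is free graded-commutative on primitive generators; for $p=2$ this means polynomial. For odd $p$, the operation $\beta\mathcal P^n$ injects the primitives of degree $2n+1$ into $QU$, because it sends distinct admissible generators to distinct admissible generators.

Let
$$L=\{u\in U:(1\otimes\kappa^*)\Delta u=u\otimes1\}$$
be the Hopf kernel of $\kappa^*$. It is an unstable Hopf subalgebra of $U$. By the structure theory of primitively generated Hopf algebras [MM, §§6–7], it too is free graded-commutative on primitive generators $x_\alpha$. For odd $p$, the injectivity just noted lets us include among the even generators the class $\beta\mathcal P^nx_\alpha$ for every generator $x_\alpha$ of degree $2n+1$.

Consider the Eilenberg–Moore spectral sequences
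$$\operatorname{Tor}^U(M,k)\Longrightarrow H^*E',\qquad \operatorname{Tor}^U(H,k)\Longrightarrow H^*G'.$$
They are multiplicative and converge strongly, and $i$ induces a map from the first to the second. All classes in $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ are permanent cycles. For a $U$-module $T$ we identify
$$\operatorname{Tor}_1^U(T,k)=\ker(T\otimes_UU^+\to T).$$
For $x\in L^+$ put $sx=1\otimes x\in\operatorname{Tor}_1^U(H,k)$.

The next lemma is due to L. Smith [Sm, Chapter II]; see also [CCS2, §3]. We recall the argument.

**Lemma 3.2.** *The algebra $\mathsf E_\infty(G')$ is generated by the image of $H$ and the classes $sx_\alpha$. Moreover $(sx_\alpha)^p=0$.*

*Proof.* The algebra $U$ is free over $L$, and $H$ is free over $\kappa^*U=U/(L^+)$. Change of rings gives
$$\mathsf E_2(G')=H/(\kappa^*U^+)\otimes\operatorname{Tor}^L(k,k).$$
For $p=2$ the second factor is exterior on the $sx_\alpha$, and we are done.

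For odd $p$, the second factor is an exterior algebra on the $sx_\alpha$ with $|x_\alpha|$ even, tensored with a divided power algebra on the others. Let $x$ be a generator of degree $2n+1$. Since $\kappa^*x=0$, the class $x$ induces a map into our spectral sequence from that of the path fibration over $K(\mathbb Z/p,2n+1)$. The classical differentials in that spectral sequence give $d_r\gamma_j(sx)=0$ for $r<p-1$ and, up to a unit,
$$d_{p-1}\gamma_j(sx)=s(\beta\mathcal P^nx)\,\gamma_{j-p}(sx).$$
Thus $\mathsf E_{p-1}=\mathsf E_2$. The tensor factor formed by the divided powers of $sx$ and by $s(\beta\mathcal P^nx)$ has homology $k[sx]/(sx)^p$. The remaining factors have zero differential. So $\mathsf E_p$ is generated by the stated classes, which are permanent cycles. ∎

*Proof of Proposition 3.1.* By (3.1), every $x\in L$ satisfies
$$\psi(h^*x)=(h^*\otimes\kappa^*)\Delta x=h^*x\otimes1.$$
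So all the classes $h^*x_\alpha$ lie in the Noetherian algebra $N_d$ of Proposition 2.2. There is therefore a finite set of indices $\Phi$ such that, for every $\alpha\notin\Phi$,
$$h^*x_\alpha=\sum_{\lambda\in\Phi}a_{\alpha\lambda}\,h^*x_\lambda\qquad\text{with }a_{\alpha\lambda}\in M.$$
This relation says that
$$1\otimes x_\alpha-\sum_{\lambda\in\Phi}a_{\alpha\lambda}\otimes x_\lambda$$
lies in $\operatorname{Tor}_1^U(M,k)$. It is a permanent cycle, and its image in $\mathsf E_\infty(G')$ is
$$sx_\alpha-\sum_{\lambda\in\Phi} i^*(a_{\alpha\lambda})\,sx_\lambda.$$

By Lemma 3.2, the algebra $\mathsf E_\infty(G')$ is thus generated by the image of $\mathsf E_\infty(E')$, the image of $H$, and the finitely many nilpotent classes $sx_\lambda$ with $\lambda\in\Phi$. Since $H$ is finite over $M$, it follows that $\mathsf E_\infty(G')$ is finite over $\mathsf E_\infty(E')$. The filtrations are finite in each degree, so $H^*G'$ is finite over $H^*E'$. ∎

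## 4. Proofs of Theorem A and Corollary B

Let $B$, $Y$, $E$ and $H$ be as in Theorem A, and put $M=H^*E$.

### Finite generation, and parts 2 and 4

We use the following result [CCS1, Theorems 7.2 and 7.3]. Let $G$ be a connected $H$-space with $\mathcal A$-finitely generated cohomology. Then its nullification $P_{B\mathbb Z/p}G$ has finite cohomology. The fibre of $G\to P_{B\mathbb Z/p}G$ is a Postnikov piece whose homotopy groups are finite direct sums of cyclic $p$-groups and copies of $\mathbb Z/p^\infty$.

Put $Y_0=P_{\Sigma B\mathbb Z/p}Y$. Then $\Omega Y_0\simeq P_{B\mathbb Z/p}\Omega Y$ [F, Theorem 3.A.1]. Both $Y_0$ and the fibre of $Y\to Y_0$ are simply connected. Hence the Moore–Postnikov tower of $Y\to Y_0$ consists of finitely many stages of the kind treated in §3. (If $Y$ is a Postnikov piece of finite type, one can simply take $Y_0=*$.)

At the bottom of the tower $H^*\Omega Y_0$ is finite, so the hypothesis of Proposition 3.1 holds trivially. By induction, $H$ is finite over $M$.

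Proposition 2.2 now gives part 4. It also shows that $M\to S_d$ is onto with finitely generated kernel. The same holds for $H\to S_d$. Hence $QM\to QS_d$ and $QH\to QS_d$ are isomorphisms in high degrees, and so is $QM\to QH$. This proves part 2.

Thus $QM$ is an extension of a submodule of $QH$ by a finite module. It is therefore finitely generated over $\mathcal A$, and $M$ is $\mathcal A$-finitely generated.

### Part 3

By Borel's theorem, $H$ is a tensor product of monogenic algebras, with generators $y_j$ say. Then $S_e$ is the product of the factors with $|y_j|>e$. Each factor is either free graded-commutative or of the form $k[y_j]/(y_j^{q_j})$, with $q_j$ a power of $p$. Only finitely many heights $q_j$ occur, because $H$ is $\mathcal A$-finitely generated [CCS2, Lemma 2.2].

Fix $d$ as in Proposition 2.2, and write $N=N_d$ and $S=S_d$. Let $q$ be one of the heights, and let a superscript $(q)$ denote the subalgebra of $q$-th powers. Then $M^{(q)}$ is an $S^{(q)}$-comodule algebra mapping onto $S^{(q)}$, with invariants $N\cap M^{(q)}$.

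Since $N$ is finite over the Noetherian algebra $N^{(q)}$, so is $(N\cap M^{(q)})^+$. By Lemma 2.1, the kernel of $M^{(q)}\to S^{(q)}$ is generated, as an ideal of $M^{(q)}$, by finitely many elements $z_1^q,\dots,z_t^q$ with $z_i\in M^+$.

Suppose $|y_j|>d$ and $q_j=q$. Lift $y_j\in S$ to $u\in M$. Then $u^q=\sum a_i^qz_i^q$ for some $a_i\in M$, so $u'=u-\sum a_iz_i$ satisfies $(u')^q=0$. If $e\ge d$ and $e\ge|z_i|$ for all $i$, then $u'$ still maps to $y_j$ in $S_e$.

As there are finitely many heights, $M\to S_e$ has a multiplicative section for all large $e$. The resulting algebra map $N_e\otimes S_e\to M$ is onto, because $M/N_e^+M=S_e$. It is bijective because both sides have the same Poincaré series, by Lemma 2.1.

### Finite presentation

Let $H_1^Q$ denote first André–Quillen homology, the first derived functor of $Q$. It turns tensor products into direct sums, and it is finite on Noetherian algebras. As algebra maps, both $M\to S_e$ and $H\to S_e$ are projections killing a Noetherian tensor factor. So $H_1^Q(M)\to H_1^Q(H)$ is an isomorphism in high degrees. The target is a finitely generated unstable module [CCS2, Proposition 2.3], and hence so is the source.

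Write $M=F/\mathfrak a$, where $F$ is a free unstable algebra on finitely many classes of positive degree. The exact sequence
$$0\to H_1^Q(M)\to\mathfrak a/F^+\mathfrak a\to QF$$
shows that $\mathfrak a$ is generated by finitely many elements and their Steenrod operations. This completes the proof of Theorem A. ∎

### Proof of Corollary B

Apply Theorem A to $X\to X[n]$. We need $H^*\Omega(X[n])$ to be $\mathcal A$-finitely generated. For $X$ of finite type this is [CCS2, Corollary 3.8].

In general, the homotopy groups of $X^\wedge_p$ are finitely generated $\mathbb Z_p$-modules. By [BK, VI.5.1], the same holds for the Postnikov piece $X[n]^\wedge_p$. Its loop space is therefore built by finitely many $H$-fibrations from Eilenberg–Mac Lane spaces with $\mathcal A$-finitely generated cohomology. This property passes from the fibre and base of an $H$-fibration to its total space [CCS2, Theorem 4.2]. ∎

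## 5. Proof of Theorem C

The obstruction is modelled on Richman's theorem that modular vector invariants need generators of unbounded degree [R].

### A criterion

Let $A$ be the cohomology of a finite product of spaces $K(\mathbb Z/p,n)$. Let $P\subset A$ be the $\mathcal A$-submodule generated by the fundamental classes. Then $A$ is the free graded-commutative algebra on $P$, modulo the identification of $p$-th powers with top Steenrod operations.

Suppose that $y_1,z_1,\dots,y_m,z_m\in QA$ are homogeneous and linearly independent, with span $C$. Form the algebra
$$T=\bigotimes_{i=1}^m(k\oplus ky_i\oplus kz_i),\qquad y_i^2=y_iz_i=z_i^2=0,$$
and the ideal $J=(y_1,\dots,y_m)$. The *length* of a monomial is its number of factors. All $p$-th powers vanish in $T^+$. So every graded retraction $QA\to C$ determines an algebra map $\rho:A\to T$ whose restriction to $P$ is $P\to QA\to C$.

**Lemma 5.1.** *Let $I\subset A$ be an unstable subalgebra. Suppose that for arbitrarily large $m$ these data can be chosen so that:*

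*(a) $\rho(I^+)\subset J$;*

*(b) $\rho(I)$ contains an element that is homogeneous of length $m$ and is not in $J^p$.*

*Then $I$ is not $\mathcal A$-finitely generated.*

*Proof.* A finite set of $\mathcal A$-algebra generators would lie in $P+P^2+\dots+P^\ell$ for some $\ell$. This subspace is $\mathcal A$-stable by the Cartan formula, so it contains algebra generators for $I$. By (a), their images in $T$ are combinations of monomials of length at most $\ell$, each involving some $y_i$. Hence every monomial of length $m$ occurring in an element of $\rho(I)$ involves at least $m/\ell$ of the $y_i$. For $m\ge p\ell$ this contradicts (b). ∎

In our applications $|z_i|-|y_i|$ is independent of $i$. Then $T$ has a graded derivation $\theta$ with $\theta z_i=y_i$ and $\theta y_i=0$. We have $\theta J\subset J^2$, and the images under $\theta$ of the nonempty monomials in the $z_i$ are linearly independent modulo $J^2$. Therefore
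$$t\in T^+,\quad\theta t\in J^2\quad\Longrightarrow\quad t\in J.\tag{5.1}$$

Let $Q_i\in\mathcal A$ be the Milnor derivations. For $b\ge2$ the class $Q_i\iota_b\in H^*K(\mathbb Z/p,b)$ is indecomposable, because its iterated cohomology suspension is $\pm Q_i\iota_1\neq0$.

### Part 3

Let $A=H^*K((\mathbb Z/p)^2,2)$. Choose fundamental classes $y,z$ so that a generator $\sigma$ of $C_p$ acts by $\sigma y=y$ and $\sigma z=z+y$. Let $I\subset A$ be the image of the cohomology of the Borel construction. It consists of invariants. By the transfer, it contains $\sum_j\sigma^ju$ for every $u\in A$.

Take $y_i=Q_iy$ and $z_i=Q_iz$. We have $QA=QH^*K(\mathbb Z/p,2)\otimes k\{y,z\}$, so we can choose the retraction equivariantly. Then $\rho$ is equivariant, where $\sigma z_i=z_i+y_i$ and $\sigma y_i=y_i$ in $T$.

Since $\sigma t-t\equiv\theta t\pmod{J^2}$, statement (5.1) gives condition (a). Also, $\rho(I)$ contains
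$$\sum_{j\in\mathbb F_p}\ \prod_{i=1}^m(z_i+jy_i).$$
For $m\ge p$, the coefficient of $y_1\cdots y_{p-1}z_p\cdots z_m$ in this element is $\sum_jj^{p-1}=-1$. This gives (b). So $I$ is not $\mathcal A$-finitely generated, and neither is any unstable algebra mapping onto it. ∎

### Parts 1 and 2

**Proposition 5.2.** *Let $a\ge2$ be even and let $b\ge2$. Let $W$ be an $(a-1)$-connected space of finite type. Suppose that $H^aW$ is one-dimensional with generator $x$, that $H^{2a-1}W=0$, and that $Q_ix=0$ for $i\ge1$. Let $X$ be the homotopy fibre of*
$$x\times\iota_b:\ W\times K(\mathbb Z/p,b)\to K(\mathbb Z/p,a+b).$$
*Then $H^*X$ is not $\mathcal A$-finitely generated.*

*Proof.* The fibre of $X\to W$ is $F=K(\mathbb Z/p,b)\times K(\mathbb Z/p,a+b-1)$. Put $A=H^*F$, and let $I$ be the image of $H^*X\to A$. We verify the conditions of Lemma 5.1.

*Step 1: a derivation.* We work in the derived category of bounded-below local systems of cochain complexes on $W$. If $\mathcal L$ is such a system, with fibre cohomology $L$, there is a spectral sequence
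$$H^*W\otimes L\Longrightarrow H^*(W;\mathcal L).$$
Define $\theta:L\to L$, of degree $1-a$, by $d_a(u)=x\otimes\theta u$. This operator is natural in $\mathcal L$ and obeys the Leibniz rule for tensor products.

The cochains on the fibres of $X\to W$ form a local system $\mathcal F$ with a product $\mathcal F\otimes\mathcal F\to\mathcal F$, and $H^*(W;\mathcal F)=H^*X$. So $\theta$ is a derivation of $A$ that vanishes on $I$. It is the Wang derivation of the pullback of $X$ along a map $S^a\to W$ on which $x$ evaluates to $1$. Hence it commutes with Steenrod operations up to sign.

We have $\theta\iota_b=0$, since $\iota_b\in I$, and $\theta\iota_{a+b-1}\in A^b=k\iota_b$. Thus $\theta P\subset P$. It follows that $\theta$ acts on $QA$, and that $\theta^2=0$ there.

*Step 2: a two-cell system.* Let $D$ be the cone of the map $x:k[-a]\to k$ of constant systems. Its fibre cohomology has a basis $e_0,e_1$, in degrees $0$ and $a-1$, with $\theta e_1=e_0$. By the defining triangle, every class $w\in H^j(W;\mathcal L)$ with $xw=0$ extends to a map $D[-j]\to\mathcal L$. This map sends $e_0$ to the restriction of $w$ to the fibre.

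We claim that there is a map
$$\nabla:D[1-a]\to D\otimes D\qquad\text{with}\qquad e_1\mapsto\pm e_1\otimes e_1.$$
Since $|e_1|$ is odd, the element
$$c=\theta(e_1\otimes e_1)=e_0\otimes e_1-e_1\otimes e_0$$
satisfies $\theta c=0$. No later differential on $c$ is possible, so $c$ lifts to a class $\tilde c\in H^{a-1}(W;D\otimes D)$.

The product $x\tilde c$ is represented by $x\otimes c=d_a(e_1\otimes e_1)$, so it has filtration greater than $a$. The only such term in its total degree is $H^{2a-1}W\otimes k\{e_0\otimes e_0\}=0$. Hence $x\tilde c=0$, and $\tilde c$ extends to a map $\nabla$. Compatibility with $\theta$ forces $\nabla e_1=\pm e_1\otimes e_1$.

*Step 3: classes in $I$.* Call $u\in A$ *good* if it is the image of $e_1$ under a map from a shift of $D$ to $\mathcal F$. If $u$ is good then $\theta u\in I$, because $e_0$ comes from $H^0(W;D)$. Products of good classes are good, by Step 2 and the product on $\mathcal F$.

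Let $y\in H^bX$ be the pullback of $\iota_b$. Then $xy=0$, so $x\,Q_iy=Q_i(xy)=0$ for $i\ge1$. Hence there are good classes $u_i\in A$ with $\theta u_i=Q_i\iota_b$. Consequently
$$\theta(u_1\cdots u_m)\in I\qquad\text{for all }m.$$

*Step 4: conclusion.* Let $z_i,y_i\in QA$ be the classes of $u_i$ and $Q_i\iota_b$. The $y_i$ are nonzero and have distinct degrees, and $\theta z_i=y_i$. So $y_1,z_1,\dots,y_m,z_m$ form a basis of a free $k[\theta]/(\theta^2)$-submodule $C\subset QA$. Such a module is injective, so there is a retraction $QA\to C$ commuting with $\theta$.

Then $\rho\theta=\theta\rho$, as one checks on $P$. Statement (5.1) gives condition (a). Since $T$ vanishes in length greater than $m$, we have $\rho(u_1\cdots u_m)=z_1\cdots z_m$. So $\rho(I)$ contains $\theta(z_1\cdots z_m)$, which has length $m$ and is not in $J^2$. This gives (b). ∎

For part 1 of Theorem C, take $W=K(\mathbb Z,2)$ and $a=b=2$.

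For part 2, take $a=b\ge4$ even and greater than $r$, and put
$$W=(S^a\cup_pe^{a+1})[n],\qquad n=p(a+2).$$
In degrees at most $n$, the reduced cohomology of $W$ has basis $x,\beta x$. So $H^{2a-1}W=0$. By instability, the Bockstein and the individual reduced powers (or squares) send $x$ and $\beta x$ to zero or to degrees at most $n$. The span of $x$ and $\beta x$ is therefore $\mathcal A$-stable, and $Q_ix=0$ for $i\ge1$. The space $X$ of Proposition 5.2 is an $(a-1)$-connected Postnikov piece whose homotopy groups are finite $p$-groups. ∎

**Remark.** These examples show that the hypotheses of Theorem A are needed.

- The first example is a principal $K(\mathbb Z/p,3)$-fibration over $K(\mathbb Z,2)\times K(\mathbb Z/p,2)$. So it is not enough for $H^*B$ to be $\mathcal A$-finitely generated; compare [CCS3, Example 4.1].
- Taking $W=S^2$ shows that Theorem A fails for non-principal fibrations, even over a simply connected finite base. In particular, [CCS3, Theorem 4.4] also needs an additional hypothesis.

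## 6. Proof of Theorem D

A *presheaf* is a contravariant functor from finite-dimensional $k$-vector spaces to sets. A presheaf $P$ of vector spaces is *polynomial* if $\dim P(V)$ is bounded by a polynomial in $\dim V$. We use the restriction theorem of Blatter, Draisma and Rupniewski, in its contravariant form.

**Theorem** ([BDR, §1]). *Let $Z$ be a subpresheaf of sets of a polynomial presheaf $P$. There is an integer $d$ such that an element $u\in P(V)$ lies in $Z(V)$ whenever $\phi^*u\in Z(k^d)$ for all linear maps $\phi:k^d\to V$.*

Call a presheaf *bounded* if it is a quotient of a subpresheaf of sets of a polynomial presheaf.

**Lemma 6.1.** *If $g$ is bounded, there is an integer $d$ such that any two distinct elements of any $g(V)$ have distinct pullbacks along some linear map $k^d\to V$.*

*Proof.* Let $Z\subset P$ map onto $g$. Apply the restriction theorem to $Z\times_gZ\subset P\oplus P$. ∎

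We will show that $V\mapsto[BV,X]$ is bounded. A normalized $n$-cochain on the simplicial set $BV$ is a function $V^n\to k$, so it has a *polynomial degree*. Neither the coboundary $\delta$ nor pullback along linear maps increases this degree.

**Lemma 6.2.** *Let $e\ge pn$, and let $c$ be a normalized $n$-cochain such that $\delta c$ has polynomial degree at most $e$. Then $c$ differs by a coboundary from a cochain of polynomial degree at most $e$.*

*Proof.* The normalized cochains form the cobar complex of the Hopf algebra of functions on $V$. Filter it by polynomial degree. The associated graded complex is the cobar complex of $k[t_1,\dots,t_r]/(t_1^p,\dots,t_r^p)$, where $r=\dim V$ and the $t_i$ are primitive of weight $1$.

The cohomology of this complex is generated by classes of degree $1$ and weight $1$ and, for odd $p$, classes of degree $2$ and weight $p$. So in degree $n$ it vanishes in weights greater than $pn$.

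If $c$ has polynomial degree greater than $e$, its leading term is a cocycle of the graded complex, and hence a coboundary. Subtracting a lift of that coboundary lowers the polynomial degree of $c$. Repeat. ∎

**Lemma 6.3.** *If $X$ is a Postnikov piece whose homotopy groups are finite $p$-groups, then $V\mapsto[BV,X]$ is bounded.*

*Proof.* Model $X$ by a tower of simplicial sets $X_t\to\dots\to X_0=*$. Here $X_j\to X_{j-1}$ is the pullback of the standard path fibration along a cocycle $\kappa_j:X_{j-1}\to K(\mathbb Z/p,n_j+1)$.

A simplicial map $BV\to X_t$ is then a sequence of normalized cochains $c_j\in C^{n_j}(BV)$ satisfying
$$\delta c_j=\kappa_j(c_1,\dots,c_{j-1}).$$
The value of the right side on a simplex is a fixed function of the finitely many values of $c_1,\dots,c_{j-1}$ on its faces. Every function on a finite $k$-vector space is a polynomial, and the face maps of $BV$ are linear. So a bound on the polynomial degrees of $c_1,\dots,c_{j-1}$ gives a bound on that of $\delta c_j$, independent of $V$.

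We claim that there is an integer $e_j$, independent of $V$, such that every map $BV\to X_j$ is homotopic to one whose cochains have polynomial degree at most $e_j$. By induction and homotopy lifting, we may assume that $c_1,\dots,c_{j-1}$ have polynomial degree at most $e_{j-1}$. Changing $c_j$ by a coboundary changes the map by a fibrewise homotopy. Lemma 6.2 completes the induction.

The sequences $(c_j)$ of polynomial degree at most $e_t$ that satisfy the equations form a subpresheaf of
$$V\longmapsto\bigoplus_j\{\text{functions }V^{n_j}\to k\text{ of polynomial degree}\le e_t\}.$$
This presheaf is polynomial, and the subpresheaf maps onto $[BV,X]$. ∎

For an unstable algebra $K$, let $g_K(V)$ be the profinite set of unstable algebra maps $K\to H^*BV$. Write $g_X=g_{H^*X}$. We use three standard facts [L, HLS, Sch].

- If $X$ is connected and nilpotent, $\pi_1X$ is finite and $H^*X$ is of finite type, then $[BV,X]=g_X(V)$.
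- Lannes' functor $T_V$ is exact, and $(T_VK)^0$ is the algebra of continuous functions $g_K(V)\to k$.
- An unstable module $M$ with $(T_VM)^0=0$ for all $V$ is nilpotent. That is, each element (of even degree, if $p$ is odd) is killed by an iterate of the top Steenrod power.

*Proof of Theorem D.* We first show that $g_X$ is bounded.

Suppose that all homotopy groups of $X$ are finite. Take the cover corresponding to a Sylow $p$-subgroup of $\pi_1X$, and $p$-complete it fibrewise over the classifying space of that subgroup. The result $X'$ satisfies the hypothesis of Lemma 6.3. By the transfer, $H^*X$ embeds in $H^*X'$. By the second fact, $g_{X'}\to g_X$ is onto. So $g_X$ is bounded.

Suppose instead that $X$ is nilpotent of finite type with $\pi_1X$ finite. We use induction on the sum of the ranks of its homotopy groups. Let $n\ge2$ be least with $\pi_nX$ infinite. The rational Hurewicz theorem gives a class $w\in H^n(X;\mathbb Z)$ that is nonzero on $\pi_nX$. The homotopy fibre $X'$ of $pw:X\to K(\mathbb Z,n)$ satisfies the same hypotheses and has smaller total rank. Every map $BV\to X$ lifts to $X'$, because $pH^n(BV;\mathbb Z)=0$. So $g_{X'}\to g_X$ is onto, and $g_X$ is bounded.

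Now take $d$ from Lemma 6.1. In the nilpotent case, the first fact gives the assertion about maps $BV\to X$.

In both cases the set $g_X(k^d)$ is finite. So its elements are distinguished by their restrictions to $H^{\le n}X$ for some $n$. Let $K$ be the unstable subalgebra generated by this finite-dimensional space. By the choice of $d$, the map $g_X(V)\to g_K(V)$ is injective for every $V$.

Hence $(T_VK)^0\to(T_VH^*X)^0$ is onto for every $V$, and the unstable module $H^*X/K$ is nilpotent. This says that every element of $H^*X$ has a $p^j$-th power in $K$. ∎
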